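\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,microtype,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\zero}{\hat{0}}

\title{Splittings and the Convex Geometry of Building Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman and Danner showed that the building sets of a finite meet-semilattice are the closed sets of a supersolvable convex geometry. They used this to prove a restriction theorem for building sets and nested set complexes along consistent embeddings. We give short, self-contained proofs of both results. The starting point is that a set is a building set exactly when every nonzero element outside it can be separated from it by a two-factor product decomposition. Supersolvability follows at once, and the restriction theorem reduces to one lemma comparing such decompositions in the two semilattices.
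\end{abstract}

\maketitle

\section{Introduction}

A building set specifies the centers of the blow ups in a wonderful compactification of de Concini and Procesi \cite{DP}, and its nested set complex records how the boundary divisors meet. Feichtner and Kozlov \cite{FK} gave order-theoretic versions of both notions, valid in every finite meet-semilattice.\footnote{Every poset below is finite.} On the Boolean lattice they give rise to nestohedra \cite{FS,Pos}, and on the lattice of flats of a matroid they give unimodular fan structures on the Bergman fan \cite{FS}.

Backman and Danner \cite{BD} studied the family of all building sets of a meet-semilattice, with two main results. The first is that this family is a supersolvable convex geometry \cite[Proposition 3.13]{BD}. The second concerns a consistent embedding $\cL\hookrightarrow\cK$. It identifies the building sets of $\cL$ as restrictions of building sets of $\cK$, and embeds the corresponding nested set complexes \cite[Theorem 4.5]{BD}. Their proofs begin by characterizing building sets as the sets which contain the irreducibles and are closed under joins of overlapping elements. The restriction theorem then requires supersolvability, an iterative construction of the building set closure, and two minimal counterexample arguments. Mantovani-Padrol-Pilaud \cite{MPP} independently studied embeddings of nested set complexes of lattices, and they recover the consistency criterion from their results on building closures and order embeddings.

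Both approaches generate building sets from within, as one generates a convex set by taking convex combinations. We describe them from outside, as one describes a convex set by separating hyperplanes. The role of a hyperplane is played by a \emph{splitting}, which is a factorization of a lower interval into two smaller ones. Each splitting excludes certain elements, and a building set is whatever survives a family of splittings.

From this description, supersolvability is immediate and does not involve irreducibles. For the restriction theorem we show that the splittings in $\cL$ are exactly the splittings in $\cK$ of elements of $\cL$ which exclude no irreducible of $\cL$. Each assertion of the theorem is then proved by reading a splitting of one semilattice in the other. This argument uses neither supersolvability, nor the closure operator, nor the characterization by overlapping joins. Both results are proved from the definitions and in their full generality; the references serve only as attribution.

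\section{Semilattices, Splittings, and Building Sets}

This section fixes notation for product decompositions and then proves Proposition \ref{sep}, the description of building sets used in the rest of the paper.

Let $\cL$ be a meet-semilattice with minimum $\zero$, and put $\cL^+=\cL\setminus\{\zero\}$. A subset of $\cL$ with an upper bound has a join, namely the meet of its upper bounds. The empty join is $\zero$. For $B\subseteq\cL$ we write $B_{\leq x}=\{b\in B:b\leq x\}$.

\begin{defn}
Let $x_1,\ldots,x_k\leq x$ in $\cL$. We write $x=x_1\oplus\cdots\oplus x_k$, and speak of a \emph{decomposition} of $x$ with \emph{summands} $x_i$, if the map
\[
\prod_{i=1}^k[\zero,x_i]\rightarrow[\zero,x],\qquad (y_1,\ldots,y_k)\mapsto y_1\vee\cdots\vee y_k
\]
is an isomorphism of posets.
\end{defn}

Under this isomorphism, $x_i$ is the tuple with $x_i$ in position $i$ and $\zero$ elsewhere. Products are associative, and their order, meets, and joins are coordinatewise. This gives the following three rules.

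\begin{itemize}
\item[(D1)] Distinct summands have meet $\zero$.
\item[(D2)] If the summands are sorted into groups, possibly empty, then the joins of the groups form a decomposition of $x$. Replacing a summand by a decomposition of that summand also gives a decomposition of $x$.
\item[(D3)] If $z\leq x$, then $z=(z\wedge x_1)\oplus\cdots\oplus(z\wedge x_k)$.
\end{itemize}

\begin{defn}\cite{DP,FK}
A set $B\subseteq\cL^+$ is a \emph{building set} if, for each $x\in\cL^+$, the maximal elements of $B_{\leq x}$ form a decomposition of $x$. The family of building sets is $\BB(\cL)$. A subset $N$ of a building set $B$ is \emph{nested} if every antichain in $N$ with at least two elements has a join in $\cL$, and that join lies outside $B$. The nested sets form the \emph{nested set complex} $\cN_{\cL}(B)$.
\end{defn}

\begin{defn}
A \emph{splitting} of $x$ is a decomposition $x=u\oplus v$ with $u,v\neq\zero$. It \emph{cuts} an element $z$ if
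\[
z\leq x,\qquad z\nleq u,\qquad z\nleq v.
\]
\end{defn}

By (D1) we have $u,v<x$, so every splitting of $x$ cuts $x$.

\begin{ex}
In a Boolean lattice, a splitting is a pair of disjoint nonempty sets $U,V$, and it cuts the subsets of $U\cup V$ which meet both. Given a graph, take all pairs $U,V$ with no edge between them. The nonempty sets cut by none of these pairs are the sets which induce connected subgraphs.
\end{ex}

Describing connected sets through separating pairs is classical in topology. For axiomatic notions of connectivity it appears in the work of Cs\'asz\'ar \cite{Csa} and Ronse \cite{Ron}, and in Dugowson's notion of a separation device. Families of two-factor decompositions of intervals were related to building sets by Dlugosch \cite{Dlu}. The next proposition applies the idea of separating pairs to semilattices. Its implication (\ref{sep1})$\Rightarrow$(\ref{sep2}) is essentially \cite[Proposition 2.5(1)]{FK}.

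\begin{prop}\label{sep}
For $B\subseteq\cL^+$, the following are equivalent.
\begin{enumerate}
\item\label{sep1} $B$ is a building set.
\item\label{sep2} Every $x\in\cL^+\setminus B$ has a splitting which cuts no element of $B$.
\item\label{sep3} There is a family of splittings such that $B$ is the set of elements of $\cL^+$ cut by none of them.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{sep1})$\Rightarrow$(\ref{sep2}): The maximal elements of $B_{\leq x}$ decompose $x$, and there are at least two of them because $x\in\cL^+\setminus B$. Sort them into two nonempty groups and apply (D2). Each element of $B_{\leq x}$ lies below the join of one group.

(\ref{sep2})$\Rightarrow$(\ref{sep1}): We show by induction on $x\in\cL^+$ that $\max B_{\leq x}$ decomposes $x$. This is trivial if $x\in B$. Otherwise let $x=u\oplus v$ cut no element of $B$. Then $B_{\leq x}=B_{\leq u}\cup B_{\leq v}$. Since $u\wedge v=\zero$, no element of one part is comparable to an element of the other. Hence $\max B_{\leq x}=\max B_{\leq u}\sqcup\max B_{\leq v}$, which decomposes $x$ by induction and (D2).

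(\ref{sep2})$\Rightarrow$(\ref{sep3}): Take one such splitting for each $x\in\cL^+\setminus B$.

(\ref{sep3})$\Rightarrow$(\ref{sep2}): Each $z\in\cL^+\setminus B$ is cut by a member $x=u\oplus v$ of the family. By (D3), $z=(z\wedge u)\oplus(z\wedge v)$. Neither summand equals $z$, so neither is $\zero$. Anything cut by this splitting of $z$ is also cut by $x=u\oplus v$, and so lies outside $B$.
\end{proof}

\section{Convex Geometries}

Here we recall the notion of a supersolvable convex geometry and deduce the first result of Backman and Danner. The definition is complementary to Armstrong's definition of a supersolvable antimatroid \cite{Arm}.

\begin{defn}\cite[Definition 3.10]{BD}
Let $\prec$ be a total order on a finite set $\mathcal{E}$, and let $\mathbb{S}\subseteq 2^{\mathcal{E}}$. The pair $(\mathcal{E},\mathbb{S})$ is a \emph{supersolvable convex geometry} with respect to $\prec$ if
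\begin{enumerate}
\item $\mathcal{E}\in\mathbb{S}$, and
\item $A\setminus\{\min_{\prec}(A\setminus B)\}\in\mathbb{S}$ whenever $A,B\in\mathbb{S}$ and $A\nsubseteq B$.
\end{enumerate}
\end{defn}

For building sets, the case of the second condition in which $B$ is the minimum building set goes back to de Concini-Procesi \cite{DP} and van der Veer \cite[Lemma 2]{vdV}. Feichtner-M\"uller \cite[proof of Theorem 4.2]{FM} treated the case $B\subseteq A$ for atomic semilattices, by tracking how the deletion changes each set $\max A_{\leq x}$. With splittings there is nothing to track, since those which served for $A$ still serve after the deletion.

\begin{thm}\label{super}\cite[Proposition 3.13]{BD}
For every meet-semilattice $\cL$ and every linear extension $\prec$ of $\cL$, the pair $(\cL^+,\BB(\cL))$ is a supersolvable convex geometry with respect to $\prec$.
\end{thm}

\begin{proof}
We use condition (\ref{sep2}) of Proposition \ref{sep}, which holds vacuously for $\cL^+$. Let $A,B\in\BB(\cL)$ with $A\nsubseteq B$, and let $e=\min_{\prec}(A\setminus B)$. Each element of $\cL^+\setminus A$ has a splitting which cuts nothing in $A$. The element $e$ has a splitting which cuts nothing in $B$. This splitting cuts nothing in $A\setminus\{e\}$ either, because every element of $A$ strictly below $e$ belongs to $B$. Thus $A\setminus\{e\}\in\BB(\cL)$.
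\end{proof}

\section{Restrictions of Building Sets and Nested Set Complexes}

We turn to the restriction theorem, Theorem \ref{restrict}. Its hypothesis is phrased in terms of irreducibles, so we begin with these.

An element $x\in\cL^+$ is \emph{irreducible} if $[\zero,x]$ is not a product of two posets having at least two elements each. Equivalently, $x$ has no splitting, since in such a product the elements $(\hat1,\zero)$ and $(\zero,\hat1)$ are the summands of a splitting. We write $I(\cL)\subseteq\cL^+$ for the set of irreducibles. By Proposition \ref{sep}, every building set contains $I(\cL)$. We need two standard facts; compare \cite[Proposition 2.1]{FK}.

\begin{lem}\label{irr}
Let $x\in\cL^+$.
\begin{enumerate}
\item\label{irr1} There is a decomposition of $x$ into irreducibles. In particular, $x=\bigvee I(\cL)_{\leq x}$.
\item\label{irr2} In any decomposition of $x$, each element of $I(\cL)_{\leq x}$ lies below a summand.
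\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{irr1}), either $x$ is irreducible, or we split $x$, decompose both summands by induction, and apply (D2). For (\ref{irr2}), apply (D3) to $z\in I(\cL)_{\leq x}$. If two of the terms $z\wedge x_i$ were nonzero, (D2) would give a splitting of $z$. So only one term is nonzero, and it equals $z$.
\end{proof}

We identify the source of a meet-preserving order embedding $\cL\hookrightarrow\cK$ with its image. The order and the meets of $\cL$ are then those of $\cK$, but joins may differ.

\begin{defn}\cite[Definition 4.4]{BD}
A meet-preserving order embedding $\cL\hookrightarrow\cK$ of meet-semilattices is \emph{consistent} if $I(\cK)_{\leq x}\subseteq I(\cL)$ for all $x\in\cL^+$.
\end{defn}

The next theorem is due to Backman and Danner. The case of the face lattice of a simple acyclic oriented matroid inside a Boolean lattice is due to Mantovani-Padrol-Pilaud \cite{MPP}.

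\begin{thm}\label{restrict}\cite[Theorem 4.5]{BD}
If $\cL\hookrightarrow\cK$ is consistent, then
\begin{enumerate}
\item\label{res1} $\BB(\cL)=\{B\cap\cL^+ : B\in\BB(\cK),\ I(\cL)\subseteq B\}$, and
\item\label{res2} $\cN_{\cL}(B\cap\cL^+)\subseteq\cN_{\cK}(B)$ for every $B\in\BB(\cK)$ with $I(\cL)\subseteq B$.
\end{enumerate}
\end{thm}

The theorem is trivial when $\cL^+$ is empty, so assume there is some $x\in\cL^+$. An atom of $\cK$ lying below the minimum of $\cL$ would belong to $I(\cK)_{\leq x}$ but not to $\cL^+$, contradicting consistency. Hence $\cL$ and $\cK$ have the same minimum $\zero$. The only other use of consistency is in the following lemma. Its proof groups irreducible summands, as in \cite[Proposition 2.3]{FK}.

\begin{lem}\label{transfer}
Let $\cL\hookrightarrow\cK$ be consistent and let $x\in\cL^+$. The splittings of $x$ in $\cL$ are exactly the splittings of $x$ in $\cK$ which cut no element of $I(\cL)$.
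\end{lem}

\begin{proof}
Let $x=u\oplus v$ be a splitting of either kind. Then $u\wedge v=\zero$, and every element of $I(\cL)_{\leq x}$ lies below $u$ or below $v$; for a splitting in $\cL$ this is Lemma \ref{irr}(\ref{irr2}). By consistency, the same holds for every element of $I(\cK)_{\leq x}$. Let $\cM$ be either $\cL$ or $\cK$. It suffices to show that $u,v\in\cM$ and that $x=u\oplus v$ in $\cM$.

Working in $\cM$, decompose $x$ into irreducibles $y_1,\ldots,y_k$. Each $y_i$ lies below exactly one of $u$ and $v$. So (D2) gives $x=u'\oplus v'$ in $\cM$, where
\[
u'=\bigvee\nolimits^{\cM}\{y_i:y_i\leq u\},\qquad v'=\bigvee\nolimits^{\cM}\{y_i:y_i\leq v\}.
\]
Let $j\in I(\cK)_{\leq x}$. By consistency $j\in I(\cM)$, so $j$ lies below some $y_i$ by Lemma \ref{irr}(\ref{irr2}). Therefore $j\leq u\wedge u'$ or $j\leq v\wedge v'$. Since $j\neq\zero$ and $u\wedge v=u'\wedge v'=\zero$, it follows that $j\leq u$ if and only if $j\leq u'$. Thus $I(\cK)_{\leq u}=I(\cK)_{\leq u'}$, and taking joins in $\cK$ gives $u=u'$ by Lemma \ref{irr}(\ref{irr1}). By symmetry $v=v'$.
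\end{proof}

\begin{proof}[Proof of Theorem \ref{restrict}]
(\ref{res1}): Let $A\in\BB(\cL)$. By Proposition \ref{sep}, $A$ consists of the elements of $\cL^+$ left uncut by some family of splittings in $\cL$. By Lemma \ref{transfer} these are also splittings in $\cK$, so the elements of $\cK^+$ which they leave uncut form a building set $B\in\BB(\cK)$. Cutting depends only on the order, so $B\cap\cL^+=A\supseteq I(\cL)$.

Conversely, let $B\in\BB(\cK)$ contain $I(\cL)$. Each $x\in\cL^+\setminus B$ has a splitting in $\cK$ which cuts no element of $B$, and by Lemma \ref{transfer} this is a splitting in $\cL$. Hence $B\cap\cL^+\in\BB(\cL)$ by Proposition \ref{sep}.

(\ref{res2}): Let $S$ be an antichain with at least two elements in a member of $\cN_{\cL}(B\cap\cL^+)$, and let $x\in\cL^+\setminus B$ be its join in $\cL$. Then $S$ also has a join $y\leq x$ in $\cK$. As above, $x$ has a splitting $x=u\oplus v$ in $\cK$ which cuts no element of $B$, and $u,v\in\cL$. Because $u,v<x$, neither of them is an upper bound for $S$. So the splitting cuts $y$, and $y\notin B$.
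\end{proof}

\begin{rmk}
The proof works under a weaker hypothesis than consistency: for every $x\in\cL$, each element of $I(\cK)_{\leq x}$ lies \emph{below} some element of $I(\cL)_{\leq x}$. Taking $x$ to be the minimum of $\cL$ shows that the two minima agree. In Lemma \ref{transfer}, consistency served only to place each $j\in I(\cK)_{\leq x}$ below $u$ or $v$, and below some $y_i$. The weaker hypothesis does this equally well.

For example, it holds for the lattice of flats of a loopless matroid inside the Boolean lattice, because each singleton lies in a flat of rank one. Thus the Bergman fan of a loopless matroid, with respect to any building set containing the top flat, is a subfan of a nestohedral fan. For simple matroids this is \cite[Corollary 4.6]{BD}, and for loopless matroids an explicit Boolean building set is given by Cheng \cite[Remark 3.10]{Che}.
\end{rmk}

\begin{thebibliography}{99}

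\bibitem{Arm} D.~Armstrong. The sorting order on a Coxeter group. \emph{J. Combin. Theory Ser. A}, 116:1285--1305, 2009.

\bibitem{BD} S.~Backman and R.~Danner. Convex geometry of building sets. arXiv:2403.05514, 2024.

\bibitem{Che} R.~Cheng. Tangent classes for matroid building sets. arXiv:2606.22650, 2026.

\bibitem{Csa} K.~Cs\'asz\'ar. Separation and connectedness. In \emph{General Topology and its Relations to Modern Analysis and Algebra IV, Part B}, pages 90--94. Prague, 1977.

\bibitem{DP} C.~De~Concini and C.~Procesi. Wonderful models of subspace arrangements. \emph{Selecta Math. (N.S.)}, 1:459--494, 1995.

\bibitem{Dlu} M.~Dlugosch. Decomposition complexes. arXiv:1301.4017, 2013.

\bibitem{FK} E.-M. Feichtner and D.~N. Kozlov. Incidence combinatorics of resolutions. \emph{Selecta Math. (N.S.)}, 10:37--60, 2004.

\bibitem{FM} E.-M. Feichtner and I.~M\"uller. On the topology of nested set complexes. \emph{Proc. Amer. Math. Soc.}, 133:999--1006, 2005.

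\bibitem{FS} E.-M. Feichtner and B.~Sturmfels. Matroid polytopes, nested sets and Bergman fans. \emph{Port. Math. (N.S.)}, 62:437--468, 2005.

\bibitem{MPP} C.~Mantovani, A.~Padrol, and V.~Pilaud. Facial nested complexes and acyclonestohedra. arXiv:2509.15914, 2025.

\bibitem{Pos} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{Ron} C.~Ronse. Set-theoretical algebraic approaches to connectivity in continuous or digital spaces. \emph{J. Math. Imaging Vision}, 8:41--58, 1998.

\bibitem{vdV} R.~van~der Veer. Combinatorial analogs of topological zeta functions. arXiv:1803.05704, 2018.

\end{thebibliography}

\end{document}
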